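\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\W}{{\mathcal W}}

\title{The missing faces of neighborly spheres and polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A neighborly simplicial $2k$-sphere with $n\geq 2k+3$ vertices has missing faces only in dimensions $k$ and $k+1$. The number of the former is determined by $n$, and the number of the latter is at most $M=\binom{n-k-3}{k}$. We show that for all $k\geq 2$ and $n\geq 2k+5$, every integer between $0$ and $M$ other than $M-1$ is attained by a combinatorial sphere, and that $0$ is attained by a polytope. This answers questions of Novik and Zheng. Together with Stanley's theorem, it settles the upper bound problem for $(d-1)$-spheres and simplicial $d$-polytopes with at least $d+4$ vertices and no missing faces of dimension above $\lfloor d/2\rfloor$.
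\end{abstract}

\section{Introduction}
In this paper we build neighborly spheres with a prescribed number of missing faces. A \emph{missing face} of a simplicial complex is a set of vertices that is not a face, although all of its proper subsets are. We write $m_i$ for the number of missing faces of dimension $i$, that is, with $i+1$ elements. The missing faces determine the complex, and they correspond to the minimal generators of its Stanley--Reisner ideal. In the 1990s, Kalai \cite{Kalai} asked for a description of the $m$-numbers of simplicial polytopes and spheres. Sharp upper bounds come from work of Migliore and Nagel \cite{MN,Nagel}. Much less is known about the smaller values.

A simplicial $(d-1)$-sphere is \emph{neighborly} if any $\lfloor d/2\rfloor$ of its vertices form a face. By the upper bound theorem \cite{McMullen,Stanley75}, these spheres have the largest face numbers among all $(d-1)$-spheres with $n$ vertices. If $d$ is even, their $m$-numbers depend only on $d$ and $n$. If $d=2k+1$, exactly one of the $m$-numbers is left undetermined, namely $m_{k+1}$. For the cyclic polytope it equals
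\[
M:=\binom{n-k-3}{k},
\]
and no neighborly $2k$-sphere has a larger value; see \cite{Nagel,NZ-missing}.

For neighborly spheres, Kalai's problem therefore comes down to two questions. Can $m_{k+1}$ be zero? Which values between $0$ and $M$ does it take? The first question also arises in the study of spheres without large missing faces, a common generalization of flag spheres and arbitrary spheres; see \cite{Nevo} and, for recent work, \cite{NZ-gk,NZ-lower}. In that setting it asks whether the upper bound theorem stays sharp for $2k$-spheres when missing faces of dimension above $k$ are forbidden.

Both questions were taken up by Novik and Zheng \cite{NZ-missing}. They gave an almost complete answer for $k=2$, and for each odd $k$ they constructed an infinite family of neighborly $2k$-spheres with $m_{k+1}=0$. The expected answer for general $k$ and large $n$ is that every value other than $M-1$ occurs. To our knowledge, this was open for all $k\geq 3$, and the first question was open for all even $k\geq 4$. We also know of no earlier infinite family of neighborly polytopes with $m_{k+1}=0$ for any $k\geq 3$.

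Here we answer both questions for every $k\geq 2$. We prove that for all $n\geq 2k+5$ and all $0\leq m\leq M$ with $m\neq M-1$, some neighborly combinatorial $2k$-sphere with $n$ vertices has $m_{k+1}=m$ (Theorem~\ref{thm:spheres}). We also prove that a neighborly simplicial $(2k+1)$-\emph{polytope} with $n$ vertices and no missing faces of dimension above $k$ exists if and only if either $n\geq 2k+5$, or $n=2k+4$ and $k$ is odd (Theorem~\ref{thm:polytopes}). We make no claim about the value $M-1$, and we do not determine all the values attained by polytopes.

The construction uses neighborly stacked balls, as does Novik and Zheng's work on centrally symmetric spheres \cite{NZ-cs}. A ball that is both highly neighborly and suitably stacked has its whole low-dimensional skeleton on its boundary. It can therefore be exchanged for another ball with the same boundary at no cost in neighborliness. In particular, their $2k$-sphere is the union of two $k$-stacked balls that share no facets and have the same highly neighborly boundary \cite[Section 4]{NZ-cs}. We arrange $n$ such balls, indexed by $\Z_n$, around the boundary of the cyclic $2k$-polytope, like the pages of an open book. Two adjacent pages form a sphere with $m_{k+1}=M$, and two opposite pages form a sphere with almost no missing $(k+1)$-faces. The remaining values are obtained by turning one of the pages only partway.

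Section 2 reviews the necessary background, including a theorem of Oppermann and Thomas. Section 3 defines the balls and counts the missing faces of their unions. Section 4 realizes some of these spheres as polytopes and gives two applications. Section 5 lists a few questions.

\section{Preliminaries}
A \emph{combinatorial $d$-ball} is a simplicial complex PL homeomorphic to a $d$-simplex, and a \emph{combinatorial $d$-sphere} is one PL homeomorphic to the boundary of a $(d+1)$-simplex. Every triangulation of a convex polytope is a combinatorial ball. Two combinatorial $d$-balls that have the same boundary, and meet only in that boundary, form a combinatorial $d$-sphere; see \cite{Hudson}.

A complex is \emph{$k$-neighborly} if any $k$ of its vertices form a face. A $d$-ball is \emph{$k$-stacked} if all of its interior faces have dimension at least $d-k$. Balls with both properties go back to McMullen and Walkup \cite{MW}. The following lemma is well known.

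\begin{lemma}\label{lm:dimensions}
Let $\Delta$ be a neighborly $2k$-sphere with $n\geq 2k+3$ vertices. Then every missing face of $\Delta$ has dimension $k$ or $k+1$, and $m_k(\Delta)=\binom{n-k-2}{k+1}$.
\end{lemma}
\begin{proof}
Let $F$ be a missing face of dimension $i$. Neighborliness gives $i\geq k$. By Alexander duality, the subcomplex induced on the vertices outside $F$ has nonzero reduced homology in degree $2k-i$. This subcomplex has at least one vertex and is $k$-neighborly, so $2k-i\geq k-1$.

The missing $k$-faces are exactly the $(k+1)$-sets that are not faces. In terms of the $h$-numbers, there are $\binom{n-k-1}{k+1}-h_{k+1}$ of them. The Dehn--Sommerville relations give $h_{k+1}=h_k=\binom{n-k-2}{k}$, and the formula follows.
\end{proof}

From now on $k\geq 2$ and $n\geq 2k+4$. All complexes have vertex set $\Z_n$, viewed as a cycle. A subset of $\Z_n$ is \emph{sparse} if it contains no two consecutive elements. We let $\Ss$ be the family of sparse $(k+1)$-subsets, so that
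\begin{equation}\label{eq:sparse}
|\Ss|=\frac{n}{k+1}\binom{n-k-2}{k}.
\end{equation}
Two members of $\Ss$ \emph{intertwine} if they are disjoint and their elements alternate around the cycle. For $\A\subseteq\Ss$, define the simplicial complex
\[
K(\A):=\{F\subseteq\Z_n : \text{every member of $\Ss$ contained in $F$ belongs to $\A$}\}.
\]

Let $C$ be the cyclic $2k$-polytope with $n$ vertices, labeled in order by $\Z_n$. Gale's evenness condition \cite{Gale} says that $\partial C=K(\emptyset)$. The triangulations of $C$ have a similar description.

\begin{theorem}[Oppermann--Thomas]\label{thm:OT}
The triangulations of $C$ without new vertices are exactly the complexes $K(\A)$, where $\A\subseteq \Ss$ consists of $\binom{n-k-2}{k}$ sets, no two of which intertwine.
\end{theorem}

This combines Theorems 2.3 and 2.4 and Lemma 2.15 of \cite{OT}. The count there is $\binom{n-k-1}{k}$ because it includes $\binom{n-k-2}{k-1}$ boundary faces that contain both the first and the last vertex. These faces lie in every triangulation and intertwine with nothing.

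We call a family $\A$ as in Theorem~\ref{thm:OT} \emph{admissible}. The interior faces of $K(\A)$ are the faces that contain a member of $\A$. Hence $K(\A)$ is a $k$-neighborly and $k$-stacked combinatorial $2k$-ball.

\section{The construction}
Each of our spheres is the union of two balls of the form $K(\A)$. The first lemma shows why neighborly stacked balls suit the problem: the missing faces of such a union can be read off from the two families.

\begin{lemma}\label{lm:glue}
Let $\A$ and $\B$ be disjoint admissible families. Then $K(\A)\cup K(\B)$ is a neighborly combinatorial $2k$-sphere with $n$ vertices. A $(k+2)$-set $F$ is a missing face of this sphere if and only if one of the following holds.
\begin{enumerate}
\item[{\rm (I)}] $F$ contains exactly one consecutive pair $\{x-1,x\}$, and of the two sets $F\setminus\{x-1\}$ and $F\setminus\{x\}$, one is in $\A$ and the other is in $\B$.
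\item[{\rm (II)}] $F$ is sparse, all of its $(k+1)$-subsets are in $\A\cup\B$, and both families contain at least one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
The two balls intersect in $K(\A\cap\B)=\partial C$, which is their common boundary and is $k$-neighborly. This proves the first claim.

A $(k+1)$-set is a face of the sphere if and only if it is not sparse or it belongs to $\A\cup\B$. So all proper subsets of $F$ are faces if and only if all of its sparse $(k+1)$-subsets are in $\A\cup\B$. In that case, $F$ fails to be a face exactly when these subsets meet both families.

In particular, a missing face $F$ has two distinct elements, each of which lies in every consecutive pair of $F$. Hence $F$ has at most one consecutive pair, which leaves the two cases listed.
\end{proof}

We now choose the families. For $F\subseteq\Z_n$, let $\sigma(F)\in\Z_n$ be the sum of the elements of $F$, and let $F+1$ be the shift of $F$ by one step. Put
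\[
\Ss_c:=\{T\in\Ss:\sigma(T)=c\}.
\]
The map $T\mapsto T+1$ is a bijection from $\Ss_c$ to $\Ss_{c+k+1}$.

\begin{definition}\label{def:pages}
For $c\in\Z_n$ and $\W\subseteq\Ss_c$, let
\[
\A(c,\W):=(\Ss_c\setminus\W)\cup\Ss_{c+1}\cup\dots\cup\Ss_{c+k}\cup\{T+1:T\in\W\},
\]
and let $B(c,\W):=K(\A(c,\W))$. When $\W=\emptyset$, we write $\A(c)$ and $B(c)$.
\end{definition}

Since $B(c,\Ss_c)=B(c+1)$, the complexes $B(c,\W)$ interpolate between $B(c)$ and $B(c+1)$. In the excluded case $k=1$, the complexes $B(c)$ are the zigzag triangulations of a polygon, familiar from Walecki's decomposition of the complete graph. In general they resemble the slices of \cite{IO}, and the region between two of them resembles a relative squeezed ball \cite{NZ-many}.

\begin{lemma}\label{lm:admissible}
Every family $\A(c,\W)$ is admissible.
\end{lemma}
\begin{proof}
We have $|\A(c,\W)|=|\A(c)|$ for every $\W$. Taking $\W=\Ss_c$ shows that this number does not depend on $c$. Each member of $\Ss$ lies in exactly $k+1$ of the $n$ families $\A(c)$. By \eqref{eq:sparse}, the common size is therefore $\binom{n-k-2}{k}$.

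Suppose that $T,T'\in\A(c,\W)$ intertwine. Name them so that $\sigma(T')-\sigma(T)\equiv j$ with $0\leq j\leq k+1$. Move each element of $T$ forward to the next element of $T'$, and let $D$ be the total distance moved. Moving $T'$ forward to $T$ in the same way takes total distance $n-D$. Hence $k+1\leq D\leq n-k-1$.

Since $D\equiv j\pmod n$, we get $D=j=k+1$. This means that $T'=T+1$ and $T\in\Ss_c$. But $\A(c,\W)$ contains only one of these two sets, a contradiction.
\end{proof}

As an example, let $k=2$ and $n=9$, and consider $B(1)\cup B(5)$. Its sparse triangles are the sparse triples whose sum is not $0$, $4$ or $8$. No sum used by one ball is consecutive to a sum used by the other, so there are no missing faces of type (I). The sparse $4$-sets are the shifts of $\{0,2,4,6\}$, and each of them contains a triple with sum $0$, $4$ or $8$. So this neighborly $4$-sphere has $m_3=0$.

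For the general count, set
\[
r:=n-2k-2\qquad\text{and}\qquad q:=\gcd(n,k+1)=\gcd(r,k+1).
\]
The \emph{gaps} of a set are the distances between its cyclically successive elements. A set $T\in\Ss$ has $k+1$ gaps, each of length at least $2$. The \emph{degree} of $T$, denoted $\deg T$, is the number of its gaps of length at least $3$. Thus $1\leq\deg T\leq k+1$. There are exactly $\deg T$ ways to move one element of $T$ a step backward and keep the set sparse, and the same number of ways to move one a step forward.

The sets of degree $1$ are those of the form $T=\{a+1,a+3,\dots,a+2k+1\}$. When $k$ is odd, we associate with such a $T$ the set
\[
T^*:=\{a,a+2,\dots,a+2k+2\}\setminus\{a+k+1\}.
\]
It has the same sum as $T$, and it has degree $2$ provided $n\geq 2k+5$.

We begin with two adjacent balls.

\begin{proposition}\label{prop:adjacent}
Let $n\geq 2k+5$. Then $\Delta(c,\W):=B(c-k-1)\cup B(c,\W)$ is a neighborly combinatorial $2k$-sphere, and
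\[
m_{k+1}(\Delta(c,\W))=\sum_{T\in\Ss_c\setminus\W}\deg T\;+\;\varepsilon(\W).
\]
If $k$ is even, $\varepsilon(\W)$ is the number of sets of degree $1$ in $\W$. If $k$ is odd, it is the number of sets $T\in\W$ of degree $1$ with $T^*\notin\W$.
\end{proposition}
\begin{proof}
The first family uses the sums $c-k-1,\dots,c-1$, and the second uses sums among $c,\dots,c+k+1$. These $2k+3$ residues are distinct, so Lemma~\ref{lm:glue} applies.

The two sparse $(k+1)$-subsets of a missing face of type (I) have consecutive sums. As $n>2k+3$, these sums must be $c-1$ and $c$. Such a face thus amounts to a set $T\in\Ss_c\setminus\W$ together with an element of $T$ that can move a step backward. This gives the first term.

Now let $F$ be a missing face of type (II), and define $a$ by $\sigma(F)-a=c+k+1$. For $a+j\in F$, the set $F\setminus\{a+j\}$ has sum $c+k+1-j$. Hence $F\subseteq\{a,a+1,\dots,a+2k+2\}$. Since $F$ is sparse and has $k+2$ elements,
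\[
F=\{a,a+2,\dots,a+2k+2\}.
\]
Then $F\setminus\{a\}=T+1$, where $T=\{a+1,a+3,\dots,a+2k+1\}\in\Ss_c$ has degree $1$.

Conversely, every $T\in\Ss_c$ of degree $1$ gives such a sparse set $F$. Its $(k+1)$-subsets have the sums $c+k+1,\,c+k-1,\dots,c-k-1$. The subset with sum $c+k+1$ is a face if and only if $T\in\W$. A subset with sum $c$ exists only when $k$ is odd. It is then $T^*$, and it is a face if and only if $T^*\notin\W$. All other subsets are faces. The first and the last subset belong to different families, so this gives the second term.
\end{proof}

To apply this formula we need to know which degrees occur.

\begin{lemma}\label{lm:degrees}
Let $n\geq 2k+5$.
\begin{enumerate}
\item For every $c$, we have $\sum_{T\in\Ss_c}\deg T=M$.
\item The family $\Ss_c$ contains $q$ sets of degree $1$ if $q$ divides $c$, and none otherwise.
\item The family $\Ss_{-1}$ contains at least $(k+1)/2$ sets of degree $2$. Unless $(k,n)=(2,9)$, it also contains a set of degree $3$.
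\end{enumerate}
\end{lemma}
\begin{proof}
Consider the $(k+2)$-sets with exactly one consecutive pair. Each is given by the pair and by $k$ pairwise non-consecutive elements of a path with $n-4$ vertices, so there are $nM$ of them. Let $p_c$ count those whose two sparse $(k+1)$-subsets have sums $c-1$ and $c$. Counting by either of the two subsets gives
\[
p_c=\sum_{T\in\Ss_c}\deg T=\sum_{T\in\Ss_{c-1}}\deg T.
\]
So $p_c$ does not depend on $c$, and part 1 follows.

For the other parts, let $a\in\Z_n$, and let $e=(e_0,\dots,e_k)$ be a vector of nonnegative integers with sum $r$ and $e_0>0$. The set
\[
T(a;e):=\{a+2i+e_1+\dots+e_i: 0\leq i\leq k\}
\]
is sparse, and its degree is the number of nonzero entries of $e$. A set of degree $j$ has exactly $j$ such representations. Moreover,
\[
\sigma(T(a;e))=(k+1)(a+k+e_1+\dots+e_k)-\textstyle\sum_i ie_i.
\]
Hence, for a fixed $e$, the number of $a$ with $T(a;e)\in\Ss_c$ is $q$ if $q$ divides $c+\sum_i ie_i$, and is $0$ otherwise. Taking $e=(r,0,\dots,0)$ proves part 2.

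Let $N$ be the number of sets of degree $2$ in $\Ss_{-1}$. Then $2N$ is $q$ times the number of pairs $(i,s)$ with $1\leq i\leq k$, $1\leq s\leq r-1$ and $is\equiv 1\pmod q$. If $q=1$, then $2N=k(r-1)\geq k+1$, because $r\geq 3$. If $q>1$, the pairs with $i\equiv s\equiv 1\pmod q$ already give $2N\geq (k+1)r/q\geq k+1$.

For degree $3$, we need a vector with three nonzero entries and $\sum_i ie_i\equiv 1\pmod q$. If $k\geq 3$, take $e_0=r-2$ and $e_2=e_k=1$. If $k=2$ and $q=1$, take $(r-2,1,1)$. If $k=2$, $q=3$ and $r\geq 6$, take $(r-3,2,1)$. The only case left is $k=2$, $r=3$.
\end{proof}

Adjacent balls give almost all the values we want. For the smallest values we use two opposite balls. Let $\delta:=\lceil n/2\rceil$ and
\[
\Gamma(c,\W):=B(c,\W)\cup B(c+\delta).
\]
We consider this complex only when $n\geq 2k+5$ or $\W=\emptyset$. The first family uses sums among $c,\dots,c+k+1$, and the second uses the sums $c+\delta,\dots,c+\delta+k$. If $n\geq 2k+5$, then
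\begin{equation}\label{eq:delta}
\delta\geq k+3\qquad\text{and}\qquad n-\delta\geq k+2.
\end{equation}
So no sum used by one family is equal or consecutive to a sum used by the other. The same holds if $n=2k+4$ and $\W=\emptyset$, since the sum $c+k+1$ is then unused. By Lemma~\ref{lm:glue}, $\Gamma(c,\W)$ is a neighborly combinatorial $2k$-sphere with no missing faces of type (I).

\begin{proposition}\label{prop:opposite}\qquad
\begin{enumerate}
\item If $k$ is odd and $n\geq 2k+4$, then $m_{k+1}(\Gamma(c,\emptyset))=0$ for every $c$.
\item If $k$ is even and $n\geq 2k+5$, then $m_{k+1}(\Gamma(c,\W))=0$ for some $c$ and some $\W$ with $|\W|\leq 1$.
\item If $k$ is even and $n\geq 2k+5$, then there are $c$ and $\W$ such that $m_{k+1}(\Gamma(c,\W))$ equals $2$ if $q=1$, and equals $1$ if $q>1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F$ be a sparse $(k+2)$-set, and define $a=a(F)$ by $\sigma(F)-a=c+k+1$. Consider the arcs
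\[
I=\{a,a+1,\dots,a+k+1\},\qquad I'=\{a+1-\delta,\dots,a+k+1-\delta\}.
\]
By Lemma~\ref{lm:glue}, $F$ is a missing face if and only if all of the following hold:
\begin{itemize}
\item $F\subseteq I\cup I'$;
\item if $a\in F$, then $(F\setminus\{a\})-1\in\W$;
\item if $a+k+1\in F$, then $F\setminus\{a+k+1\}\notin\W$.
\end{itemize}
(Both families then occur automatically, since neither arc alone contains a sparse $(k+2)$-set.)

Suppose that $k$ is odd and $\W=\emptyset$. A missing face $F$ would lie in the two arcs $I\setminus\{a\}$ and $I'$, each with $k+1$ vertices. Each of them holds at most $(k+1)/2$ elements of $F$, which is too few. This proves part 1.

Now let $k=2h$. Call the set $R(b):=\{b,b+2,\dots,b+k\}$ a \emph{long run}; it has $h+1$ elements. Each of $I$ and $I'$ holds at most $h+1$ elements of a sparse set. So a missing face $F$ has exactly $h+1$ elements in each arc, and $F\cap I'=R(a+1-\delta)$. There are two possibilities.

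\smallskip\noindent\emph{Case A: $a\notin F$.} Then $F=E(a):=R(a+1-\delta)\cup R(a+1)$. This set is sparse by \eqref{eq:delta}. Put $c_0:=\sigma(E(0))-k-1$. The equation defining $a$ becomes
\begin{equation}\label{eq:old}
(k+1)a\equiv c-c_0\pmod n.
\end{equation}
The missing faces in this case therefore correspond to the solutions $a$ of \eqref{eq:old} for which $T_a:=E(a)\setminus\{a+k+1\}$ is not in $\W$.

The set $T_a$ consists of a long run, a gap of length $\delta-k\geq 3$, a progression of $h$ elements with difference $2$, and a gap of length $n-\delta-k+2\geq 4$. In particular, it contains only one long run.

\smallskip\noindent\emph{Case B: $a\in F$.} Then $F\setminus\{a\}=T+1$ for some $T\in\W$. This set contains the long run $R(a+1-\delta)$. Since $a+1\notin F$, the gap of $T+1$ that follows this run has length at least $\delta-k+1$.

\smallskip
We prove part 2. If $q>1$, take $c=c_0+1$ and $\W=\emptyset$. Then \eqref{eq:old} has no solution, and Case B does not occur.

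If $q=1$, take $c=c_0$ and $\W=\{T_0\}$. The only solution of \eqref{eq:old} is $a=0$, and it is excluded because $T_0\in\W$. Case B does not occur either, because the only long run in $T_0+1$ is followed by a gap of length $\delta-k$.

For part 3, take $c=c_0-(h+1)$ and let
\[
U:=R(1-\delta)\cup\{2,4,\dots,k\},\qquad \W:=\{U-1\}.
\]
Note that $\sigma(U)=\sigma(E(0))-(h+1)=c+k+1$, so $\W\subseteq\Ss_c$. The two parts of $U$ are separated by gaps of lengths $\delta-k+1\geq 4$ and $n-\delta-k+1\geq 3$. Hence $R(1-\delta)$ is the only long run in $U$, and Case B forces $a=0$ and $F=U\cup\{0\}$. This set is sparse and satisfies the three conditions above, so it is a missing face.

In Case A, no $T_a$ equals $U-1$, because the gaps that follow their long runs have different lengths. Equation \eqref{eq:old} now reads $(2h+1)a\equiv-(h+1)\pmod n$. It has one solution if $q=1$. It has none if $q>1$, since $q$ divides $2h+1$ and $\gcd(2h+1,h+1)=1$. The total is as claimed.
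\end{proof}

Combining the two families of spheres gives the main result.

\begin{theorem}\label{thm:spheres}
Let $k\geq 2$, $n\geq 2k+5$ and $M=\binom{n-k-3}{k}$. For every integer $m$ with $0\leq m\leq M$ and $m\neq M-1$, there is a neighborly combinatorial $2k$-sphere with $n$ vertices and $m_{k+1}=m$.
\end{theorem}
\begin{proof}
First assume that $(k,n)\neq(2,9)$. List the degrees of those sets in $\Ss_{-1}$ whose degree is at least $2$. By Lemma~\ref{lm:degrees}, the list contains a three and $N$ twos, where $2N\geq k+1$; in particular, $N\geq 2$. All of its entries are at most $k+1$.

Call a list with total $s$ \emph{full} if every integer in $\{0\}\cup[2,s-2]\cup\{s\}$ is the sum of a sublist. The $N$ twos and one three form a full list with total $2N+3$. Appending an entry $j\leq s-3$ to a full list with total $s$ keeps it full, because the intervals $[2,s-2]$ and $[j+2,s+j-2]$ together cover $[2,s+j-2]$. Every remaining entry is at most $k+1\leq 2N$, so the whole list is full.

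Now apply Proposition~\ref{prop:adjacent} with $c=-1$, choosing $\W$ among the sets of degree at least $2$. Then $\varepsilon(\W)=0$.
\begin{itemize}
\item If $q>1$, there are no sets of degree $1$ and the list has total $M$. We obtain all required values except $m=1$.
\item If $q=1$, there is one set of degree $1$ and the list has total $M-1$. We obtain all required values except $m=0$ and $m=2$.
\end{itemize}

If $k$ is even, the remaining values are supplied by Proposition~\ref{prop:opposite}. If $k$ is odd, we use Proposition~\ref{prop:adjacent} again. For $q>1$, let $c=0$ and let $\W$ be $\Ss_0$ with one set of degree $1$ removed; this gives $m=1$. For $q=1$, let $c=-1$ and let $T\in\Ss_{-1}$ be the set of degree $1$. The choice $\W=\Ss_{-1}$ gives $m=0$. Removing from $\W$ one set of degree $2$ other than $T^*$ gives $m=2$.

Finally, let $(k,n)=(2,9)$, so that $M=6$ and $q=3$. The family $\Ss_{-1}$ has no sets of degree $1$. It has none of degree $3$ either, as these are the shifts of $\{0,3,6\}$. So it consists of three sets of degree $2$, which yield $m=0,2,4,6$. The sphere $\Delta(0,\{\{0,3,6\}\})$ has $m=3$, and Proposition~\ref{prop:opposite} supplies $m=1$.
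\end{proof}

\section{Properties}
The spheres made of two opposite balls have an additional property: the ones we need are polytopal. The realization uses the trigonometric moment curve of Carath\'eodory and Gale \cite{Gale}, cut off halfway through its last pair of coordinates.

\begin{proposition}\label{prop:polytopal}
If $|\W|\leq 1$, then $\Gamma(c,\W)$ is the boundary complex of a simplicial $(2k+1)$-polytope.
\end{proposition}
\begin{proof}
Let $(u_x)_{x\in\Z}$ be an increasing sequence of real numbers with $u_{x+n}=u_x+n$, and let $t\in\R$. Put $\theta_x=2\pi u_x/n$ and $\varphi=2\pi t/n$. Let $P$ be the convex hull of the $n$ points
\[
\Big(\cos\theta_x,\ \sin\theta_x,\ \dots,\ \cos k\theta_x,\ \sin k\theta_x,\ (-1)^{k+1}\cos\big((k+1)\theta_x-\varphi\big)\Big).
\]
We call the last coordinate the height. Forgetting it projects $P$ onto a polytope that is projectively equivalent to a cyclic $2k$-polytope. Theorem~\ref{thm:OT} applies to this projection, which we again call $C$.

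For $T\in\Ss$, define
\[
\mu(T):=\tfrac12\sum_{x\in T}(u_x+u_{x+1})\in\R/n\Z,
\]
and let $J(T)$ be the open arc that runs from $\mu(T-1)$ forward to $\mu(T)$. We claim that $T$ is a lower face of $P$ if $t\in J(T)$, and an upper face if $t+n/2\in J(T)$.

To see this, choose $\eta_x\in(\theta_{x-1},\theta_{x+1})$ for each $x\in T$, and let
\[
f(\theta):=\prod_{x\in T}\left(\cos\frac{\theta_x-\eta_x}{2}-\cos\Big(\theta-\frac{\theta_x+\eta_x}{2}\Big)\right).
\]
The factor indexed by $x$ vanishes at $\theta_x$ and is positive at the other $n-1$ points. The function $f$ is a trigonometric polynomial of degree $k+1$ with top term
\[
(-1)^{k+1}2^{-k}\cos\big((k+1)\theta-\psi\big),\qquad\text{where }\ \psi=\tfrac12\sum_{x\in T}(\theta_x+\eta_x).
\]
As the $\eta_x$ vary, $n\psi/2\pi$ runs through $J(T)$. If $\psi\equiv\varphi$ or $\psi\equiv\varphi+\pi$ modulo $2\pi$, then $f$ comes from an affine function on $\R^{2k+1}$. This function vanishes at the points of $T$ and is positive at all the other points. Its height coefficient is positive in the first case and negative in the second. The claim follows.

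Next we choose the parameters. Fix $0<\epsilon<1/(4k+4)$, and set
\[
\tau=\big(2k+\tfrac32\big)\epsilon,\qquad t=c+\tfrac{k+1}{2}-\tau.
\]
Suppose first that $u_x=x$ for all $x$. Then $J(T)$ is the arc of length $k+1$ centered at $\sigma(T)$. Since $0<\tau<1/2$, we have $t\in J(T)$ for all $T\in\A(c)$, and $t+n/2\in J(T)$ for all $T\in\A(c+\delta)$. We use these parameters when $\W=\emptyset$.

If $\W=\{Z\}$, we decrease $u_x$ by $2\epsilon$ for each $x\in Z\cup(Z+1)$. This decreases $\mu(T)$ by $\epsilon$ times the number of elements common to $T\cup(T+1)$ and $Z\cup(Z+1)$. The set $T\cup(T+1)$ is a proper subset of the cycle, so it determines $T$. Hence $\mu(Z)$ decreases by $(2k+2)\epsilon$, which lies between $\tau$ and $1/2$, while every other $\mu(T)$ decreases by less than $\tau$.

Before this change, all values $\mu(T)$ lie in $\frac{k+1}{2}+\Z$, and $\mu(Z)=t+\tau$. Both $t$ and $t+n/2$ lie at distance $\tau$ below a point of $\frac12\Z$. So $\mu(Z)$ passes $t$, and no other value passes $t$ or $t+n/2$. The only effect is that $t$ leaves $J(Z)$ and enters $J(Z+1)$.

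In both cases, all members of $\A(c,\W)$ are lower faces of $P$, and all members of $\A(c+\delta)$ are upper faces. Their projections to $C$ are simplices, so they remain lower and upper faces after a small generic perturbation of the heights. The lower and upper faces of $P$ then form two triangulations of $C$. By Theorem~\ref{thm:OT}, each has exactly $\binom{n-k-2}{k}$ interior $k$-faces, so they are $B(c,\W)$ and $B(c+\delta)$. Finally, $P$ has no vertical facets, because each facet of $C$ has only $2k$ vertices. Thus $\partial P=\Gamma(c,\W)$.
\end{proof}

\begin{theorem}\label{thm:polytopes}
For $k\geq 2$, the following are equivalent.
\begin{enumerate}
\item There is a neighborly simplicial $(2k+1)$-polytope with $n$ vertices all of whose missing faces have dimension $k$.
\item There is a neighborly $2k$-sphere with $n$ vertices all of whose missing faces have dimension $k$.
\item Either $n\geq 2k+5$, or $n=2k+4$ and $k$ is odd.
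\end{enumerate}
\end{theorem}
\begin{proof}
Condition 3 implies condition 1 by Lemma~\ref{lm:dimensions} and Propositions~\ref{prop:opposite} and~\ref{prop:polytopal}. Condition 1 clearly implies condition 2.

It remains to exclude the other values of $n$, which is standard. If $n=2k+2$, the sphere is the boundary of a simplex, and its missing face has dimension $2k+1$. Otherwise, its Stanley--Reisner ideal is Gorenstein of codimension $n-2k-1$ \cite{Stanley96}. If $n=2k+3$, this ideal has at least two generators, whereas $m_k=1$ by Lemma~\ref{lm:dimensions}. If $n=2k+4$, it has an odd number of minimal generators by the theorem of Buchsbaum and Eisenbud \cite{BE}, whereas $m_k=k+2$. So $k$ must be odd.
\end{proof}

When $d$ is even and $n\geq d+2$, all missing faces of the cyclic $d$-polytope have dimension $d/2$. Combining this with Theorem~\ref{thm:polytopes} and Stanley's upper bound theorem \cite{Stanley75} yields the first application.

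\begin{corollary}
Let $d\geq 4$, $i\geq\lfloor d/2\rfloor$ and $n\geq d+4$. Among the simplicial $(d-1)$-spheres with $n$ vertices and no missing faces of dimension above $i$, the largest face numbers are those of the cyclic $d$-polytope with $n$ vertices. They are all attained by the boundary of one polytope in this class.
\end{corollary}

The second application is algebraic. It concerns the first step of the resolution of a general Gorenstein algebra of odd socle degree; see \cite{Boij,IK} for background. We record it as a consequence of the construction, without claiming priority.

\begin{corollary}
Let $k\geq 2$ and $s\geq 4$, and let $R$ be a polynomial ring in $s$ variables over an infinite field. The ideal of a general graded Artinian Gorenstein quotient of $R$ with socle degree $2k+1$ is generated by forms of degree $k+1$.
\end{corollary}
\begin{proof}
These ideals are the apolar ideals $I$ of the nonzero linear functionals on $R_{2k+1}$. The functionals with $I_k=0$ form an open set. On this set, Gorenstein symmetry makes all the dimensions $\dim I_j$ constant. The equalities $R_1I_j=I_{j+1}$ for $k+1\leq j\leq 2k+1$ are then maximal rank conditions, so they define a smaller open set.

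This set is not empty. Indeed, apply Theorem~\ref{thm:polytopes} with $n=2k+1+s$, and take an Artinian reduction of the Stanley--Reisner ring of the resulting sphere.
\end{proof}

\section{Closing remarks and questions}
Three problems suggest themselves.

The two extreme values of $m_{k+1}$ are attained by polytopes: $M$ by the cyclic polytope and $0$ by Theorem~\ref{thm:polytopes}. However, Proposition~\ref{prop:polytopal} needs the two balls to be opposite, so it says nothing about the spheres $\Delta(c,\W)$.

\begin{problem}
Is every value in Theorem~\ref{thm:spheres} attained by a neighborly polytope, at least when $n$ is large?
\end{problem}

Our count of missing faces relies on the cyclic symmetry of $\partial C$ and on Theorem~\ref{thm:OT}. We know of no comparable description of the neighborly stacked balls bounded by the centrally symmetric spheres of \cite{NZ-cs}.

\begin{problem}
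Determine the possible $m$-numbers of centrally symmetric $2k$-spheres that are cs-$k$-neighborly in the sense of \cite{NZ-cs}.
\end{problem}

Lastly, a neighborly sphere other than the boundary of a simplex has missing faces of dimension at least $\lfloor d/2\rfloor$. Once these are forbidden, the maximizers of the face numbers must look quite different. The case $i=1$ below is the upper bound problem for flag spheres.

\begin{problem}
For $1\leq i<\lfloor d/2\rfloor$, find the largest face numbers of a $(d-1)$-sphere with $n$ vertices and no missing faces of dimension above $i$.
\end{problem}

\end{document}
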